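\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\proof}{\medskip\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace*{\fill}\rule{7pt}{7pt}\par\medskip}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}

\title{\bf SHORT PROOFS OF THE LIMITS OF THE POSITIVE SEMIDEFINITENESS
CONSTRAINT IN LIFTING PROCEDURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goemans and Tun\c{c}el showed that the semidefinite procedure $N_+$ of
Lov\'asz and Schrijver can need $d$ iterations in dimension $d$, just as
the linear procedure $N$ can. They also gave a polytope with $N$-rank
$d-2$ and $N_+$-rank $d/2$ on which the two procedures return the same
bound for almost $d/2$ iterations. We give short, self-contained proofs
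of both theorems. Our main tool shows that, for symmetric sets, both
ranks of a cardinality inequality can be read off from the points that
violate it. In the second example we also find exactly the iterations at
which semidefiniteness helps.
\end{abstract}

\noindent
{\bf Keywords:} Lift-and-project, semidefinite programming, rank,
symmetry

\noindent
{\bf AMS Subject Classification:} 90C10, 90C22, 90C27

\section{Introduction}

Lov\'asz and Schrijver (1991) introduced two procedures, $N$ and $N_+$,
that tighten a convex relaxation of a set of 0-1 vectors in
${\mathbb R}^d$. Both reach the convex hull of these vectors within $d$
iterations. They differ by a positive semidefiniteness constraint, which
can be very effective: for the stable set problem, one iteration of $N_+$
yields every clique inequality, whereas $N$ needs $p-2$ iterations for a
clique of size $p$.

Goemans and Tun\c{c}el (2001) established the limits of this constraint
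in two theorems. (Our numbering and comparisons refer to the arXiv version
of their paper.) Their Theorem 4.3, also found by Cook and Dash (2001),
says that $N_+$ can need all $d$ iterations. Their Theorem 4.4 concerns a
polytope with $N$-rank $d-2$ and $N_+$-rank $d/2$, on which the two
procedures give the same optimum value after $r$ iterations whenever
$r\le d/2-\sqrt d+3/2$. Its proof uses two general upper bound theorems
and an appendix of seven statements on a pair of three-parameter
recurrences. The lower bound on the $N$-rank is omitted there on account
of its length.

The worst-case result has since been extended to other procedures; see
Laurent (2003), Cheung (2007) and Au and Tun\c{c}el (2016, 2018). Closest
in spirit to our approach is the work of Faenza, Verdugo, Verschae and
Villagra (2025). For sufficiently symmetric polytopes, they decide whether
the linear hierarchies return the empty set by looking at which faces of
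the cube the polytope meets.

We prove a criterion of this kind for a cardinality inequality, and it
covers the semidefinite procedure as well. For a symmetric relaxation, the
$N$-rank counts the integral coordinates that a violating point can have,
while the $N_+$-rank counts only the coordinates equal to one. A single
monotonicity argument gives the upper and lower bounds for both
procedures. The worst-case rank $d$ and the ranks $d-2$ and $d/2$ then
follow by inspection. The comparison of optimum values needs one further
identity, and this identity gives the exact range
$r\le d/2+1-\sqrt{d/2-1}$.

The gain is not the same for the two theorems. For Theorem 4.4, our proof
is considerably simpler than any we know, and it proves more. For the
particular polytope of Theorem 4.3, the known proof is already short, and
we only streamline it: a standard probabilistic reading of the known
matrix replaces its verification. We claim no new idea at that point, and
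we show that the matrices in the rank bound are in fact forced.

Section \ref{sec:n} recalls the procedures, and Section \ref{sec:worst}
treats the worst case. Section \ref{sec:sym} contains the criterion and
its applications. The identity is proved in the Appendix. No result of
Goemans and Tun\c{c}el is assumed.

\section{The procedures $N$ and $N_+$} \label{sec:n}

We write $e$ for the all-ones vector and $e_0,\ldots,e_d$ for the unit
vectors of ${\mathbb R}^{d+1}$. For $x\in{\mathbb R}^d$, let
$\hat x=\binom{1}{x}$ and $x(S)=\sum_{i\in S}x_i$. Throughout,
$P\subseteq[0,1]^d$ is compact and convex, $P_I$ is the convex hull of its
0-1 points, and
$K(P)=\{0\}\cup\{\lambda\hat x:\lambda\ge0,\ x\in P\}$.

\begin{definition}[Lov\'asz and Schrijver (1991)]
A certificate for $x$ over $P$ is a symmetric matrix $Y$, indexed by
$0,\ldots,d$, such that
\begin{itemize}
\item[(i)] $Ye_0=\diag(Y)=\hat x$, and
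\item[(ii)] $Ye_i\in K(P)$ and $Y(e_0-e_i)\in K(P)$ for $i=1,\ldots,d$.
\end{itemize}
The points that have a certificate form $N(P)$. Those that have a positive
semidefinite certificate form $N_+(P)$.
\end{definition}

The two vectors in (ii) add up to $\hat x$, and a 0-1 point $x\in P$ has
the certificate $\hat x\hat x^T$. Hence
\[
P_I\subseteq N_+(P)\subseteq N(P)\subseteq P.
\]
Both operators are monotone in $P$, and they preserve compactness,
convexity and invariance under permutations of the coordinates. Since $0$
is the only vector of $K(P)$ whose zeroth coordinate vanishes, every
certificate satisfies
\begin{equation}\label{eq:integral}
Ye_i=x_i\hat x\qquad\mbox{whenever }x_i\in\{0,1\}.
\end{equation}

The iterates are denoted by $N^r$ and $N_+^r$, with $N^0(P)=N_+^0(P)=P$.
The {\em $N$-rank} of an inequality is the least $r$ for which it is valid
on $N^r(P)$, and the $N$-rank of $P$ is the least $r$ with $N^r(P)=P_I$.
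The $N_+$-ranks are defined in the same way. We use the following result
only to know that no rank exceeds $d$.

\begin{theorem}[Lov\'asz and Schrijver (1991)] \label{thm:LS}
$N^d(P)=N_+^d(P)=P_I$.
\end{theorem}

\section{The worst case for the $N_+$-rank} \label{sec:worst}

Let
\[
P(p):=\left\{x\in[0,1]^d:\ \left\|x-\tfrac12e\right\|_1\le\tfrac p2\right\}.
\]

\begin{theorem}[Goemans and Tun\c{c}el (2001)] \label{thm:worst}
For every real $p$, we have $P(p-1)\subseteq N_+(P(p))$. The set $P(d-1)$
has no 0-1 point, but $\frac12e\in N_+^{d-1}(P(d-1))$. Consequently, its
$N$-rank and its $N_+$-rank are both $d$.
\end{theorem}

\proof
Given $x\in P(p-1)$, let $X$ be a random 0-1 vector with independent
coordinates and mean $x$, and put $Y=\E[\hat X\hat X^T]$. This matrix is
positive semidefinite, and it satisfies (i) because $X_i^2=X_i$. By
independence, $Ye_i=\E[X_i\hat X]$ and $Y(e_0-e_i)=\E[(1-X_i)\hat X]$ are
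nonnegative multiples of $\hat x$ with its $i$th coordinate reset to $1$
and to $0$, respectively. Resetting one coordinate adds at most $\frac12$
to the distance from $\frac12e$, so (ii) holds for $P(p)$.

Iterating gives $N_+^{d-1}(P(d-1))\supseteq P(0)=\{\frac12e\}$, while
every 0-1 point is at distance $d/2$ from $\frac12e$.
\qed

The matrix $Y$ is the one in Theorem 4.1 of Goemans and Tun\c{c}el.
Viewing liftings as moments of a measure on the 0-1 vectors is standard;
see Laurent (2003) and Bienstock and Zuckerberg (2004). Au and Tun\c{c}el
(2016) give a resetting criterion for a stronger operator.

No other matrices can certify the rank bound. Indeed, for $P=P(d-1)$ and
$1\le j\le d$, the set $N^{j-1}(P)$ can meet a $j$-dimensional face $F$ of
the cube only in its center. This is clear for $j=1$. For $j\ge2$, let $Y$
certify $x\in F$ over $N^{j-2}(P)$, and let $i$ be a free coordinate of
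$F$. The two vectors in (ii) lie in the cones over the facets $x_i=1$ and
$x_i=0$ of $F$. By induction they are $x_i$ and $1-x_i$ times the
homogenized centers of these facets. Adding them, for two different
choices of $i$, shows that $x$ is the center of $F$. Together with
(\ref{eq:integral}), this also determines every column of $Y$.

\section{The $N$- and $N_+$-rank for symmetric sets} \label{sec:sym}

Fix an integer $m$ with $1\le m\le d-1$. Call $P$ {\em admissible} if it
is invariant under all permutations of the coordinates, contains the 0-1
vectors with exactly $m$ ones, and has no point with more than $m$
coordinates equal to one. If $P$ is admissible, so are $N(P)$ and
$N_+(P)$.

For integers $0\le k\le m$ and $0\le l\le d-m$, let $x(k,l;\alpha)$ be a
point in which $m-k$ coordinates are set to $1$, another $d-m-l$ are set
to $0$, and the remaining $k+l$ are set to $\alpha$. By symmetry, their
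positions do not matter. For $0\le a\le1$ and $0\le b<1$, put
\[
\varphi(a,b):=\frac{a}{1+a-b}.
\]
We have $0\le\varphi<1$ and $\varphi/(1-\varphi)=a/(1-b)$. Thus $\varphi$
is nondecreasing in each argument, and strictly increasing when $a>0$.

The first step is the symmetry reduction used in Section 4.2 of Goemans
and Tun\c{c}el, which we prove for an arbitrary admissible set.

\begin{lemma} \label{lem:step}
Let $P$ be admissible, $k,l\ge1$ and $\alpha>0$. Then
$x(k,l;\alpha)\in N(P)$ if and only if $\alpha=\varphi(a,b)$ for some
$a,b$ with
\[
x(k,l-1;a)\in P\quad\mbox{and}\quad x(k-1,l;b)\in P.
\]
The same holds for $N_+(P)$ with the additional condition
$(k+l-1)(a-b)\le1$.
\end{lemma}

\proof
Admissibility forces $b<1$, and it forces $\alpha<1$ on both sides of the
equivalence. Let $x=x(k,l;\alpha)$, and let $T$ index its fractional
coordinates. For any certificate $Y$, the matrix $Y-\hat x\hat x^T$
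vanishes outside $T\times T$, by (i) and (\ref{eq:integral}). Averaging
over the permutations of $T$ preserves (i), (ii) and semidefiniteness. It
is therefore enough to consider
\[
Y=\hat x\hat x^T+\alpha(1-\alpha)R,
\]
where $R$ equals $(1+\delta)I-\delta ee^T$ on $T\times T$, for some real
$\delta$, and is zero elsewhere. Such a matrix satisfies (i). For
$i\in T$,
\[
Y(e_0-e_i)=(1-\alpha)\,\hat x(k,l-1;a),\qquad
Ye_i=\alpha\,\hat x(k-1,l;b),
\]
where $a=\alpha(1+\delta)$ and $b=a-\delta$. As $\delta$ varies, $(a,b)$
runs through all solutions of $\alpha(1+a-b)=a$. If these two vectors lie
in $K(P)$, then so does their sum $\hat x$, and (ii) holds for $i\notin T$
as well. Finally, $\alpha(1-\alpha)R$ is the Schur complement of $Y_{00}$,
and the eigenvalues of $R$ on $T$ are $1+\delta=a/\alpha\ge0$ and
$1-(k+l-1)\delta$.
\qed

Call a point $x$ {\em violating} if $e^Tx>m$.

\begin{theorem} \label{thm:rank}
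Let $P$ be admissible and $r\ge0$.
\begin{enumerate}
\item $N^r(P)$ contains a violating point if and only if $P$ contains a
violating point with at least $r$ coordinates in $\{0,1\}$.
\item $N_+^r(P)$ contains a violating point if and only if $P$ contains a
violating point with at least $r$ coordinates equal to $1$.
\end{enumerate}
\end{theorem}

The ``only if'' parts are instances of known upper bounds (Theorems 3.4
and 3.6 of Goemans and Tun\c{c}el, which build on Lov\'asz and Schrijver).
The theorem says that symmetry makes these bounds exact. The proof gives
both directions at once.

\proof
Say that a pair $(k,l)$ in the above range is {\em bad} for $P$ if $P$ has
a violating point with at least $m-k$ ones and at least $d-m-l$ zeros.
Averaging the other coordinates, this means that $x(k,l;\alpha)\in P$ for
some $\alpha$ with $(k+l)\alpha>k$. No pair $(k,0)$ is bad, and by
convention no pair with a negative entry is bad. We claim that, for
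$k\ge1$,
\begin{align}
(k,l)\mbox{ is bad for }N(P)&\iff
(k-1,l)\mbox{ or }(k,l-1)\mbox{ is bad for }P, \label{eq:N}\\
(k,l)\mbox{ is bad for }N_+(P)&\iff
(k-1,l)\mbox{ is bad for }P. \label{eq:Nplus}
\end{align}
We may assume $l\ge1$. Put $a_0=\frac{k}{k+l-1}$ and
$b_0=\frac{k-1}{k+l-1}$. The points $x(k,l-1;a_0)$ and $x(k-1,l;b_0)$ are
averages of 0-1 vectors with $m$ ones, so they lie in $P$. Moreover,
$\varphi(a_0,b_0)=\frac{k}{k+l}$. To exceed this value in Lemma
\ref{lem:step}, we need $a>a_0$ or $b>b_0$. Either one is enough, since
the other parameter can be left at $b_0$ or $a_0$. This is (\ref{eq:N}).
The additional condition for $N_+$ reads $a-a_0\le b-b_0$. It makes
$b>b_0$ necessary, and it holds when $a=a_0$ and $b>b_0$. This is
(\ref{eq:Nplus}).

No pair $(0,l)$ is bad for $N(P)$, and hence none is bad for $N_+(P)$.
Indeed, a violating point with $m$ ones has a further positive coordinate
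$x_i$. By (i) and (\ref{eq:integral}), the vector $Ye_i/x_i$ from its
certificate would give a point of $P$ with $m+1$ ones.

A set contains a violating point exactly when $(m,d-m)$ is bad for it.
Applying (\ref{eq:Nplus}) $r$ times, this pair is bad for $N_+^r(P)$ if
and only if $(m-r,d-m)$ is bad for $P$. Applying (\ref{eq:N}) $r$ times,
it is bad for $N^r(P)$ if and only if some $(k,l)$ with $k+l=d-r$ is bad
for $P$; every such pair can be reached by lowering $l$ first. These are
the two assertions, because a violating point of $P$ has at most $m$ ones
and fewer than $d-m$ zeros.
\qed

\subsection{Example 1: The worst case again}

Let $d\ge2$ and $P=\{x\in[0,1]^d:e^Tx\le d-\frac12\}$, which is admissible
for $m=d-1$. The point $(1,\ldots,1,\frac12)$ is violating and has $d-1$
ones. Hence the $N_+$-rank of $P$ is $d$, a result of Cook and Dash
(2001).

\subsection{Example 2: When semidefiniteness starts to help}

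Let $d=2m$ with $m\ge2$, and consider
\[
P:=\left\{x\in[0,1]^d:\ x(S)\le m\mbox{ whenever }|S|=m+1\right\}.
\]
This set is admissible, and $P_I=\{x\in[0,1]^d:e^Tx\le m\}$. (For $m=1$ we
would have $P=P_I$.) Let $z(r)$ and $z_+(r)$ be the maxima of $e^Tx$ over
$N^r(P)$ and $N_+^r(P)$.

\begin{theorem} \label{thm:example}
The inequality $e^Tx\le m$ has $N$-rank $d-2$ and $N_+$-rank $m$.
Furthermore, $z(r)=z_+(r)$ if and only if
\[
r\le m+1-\sqrt{m-1}\qquad\mbox{or}\qquad r\ge d-2.
\]
\end{theorem}

Since $\sqrt d\ge\sqrt{m-1}+1$, this contains Theorem 4.4 of Goemans and
Tun\c{c}el. For $d=500$, their theorem gives equality up to $r=229$; the
first difference occurs at $r=236$.

\proof
A violating point of $P$ has at most $m-1$ ones, since $m$ ones force all
other coordinates to vanish. It has at most $m-2$ zeros, since otherwise
its support lies in a set of size $m+1$. Both bounds are attained by the
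point with $m-1$ ones, $m-2$ zeros and three coordinates $\frac12$. By
Theorem \ref{thm:rank}, the ranks are $d-2$ and $m$.

The ranks settle the last assertion for $r\ge m$; note that
$m\le r\le m+1-\sqrt{m-1}$ forces $r=m=d-2=2$. The case $r=0$ is trivial.
So let $1\le r\le m-1$, and put $q=m+1-r\ge2$. We must show that
$z(r)=z_+(r)$ if and only if $q^2\ge m-1$.

Define $c_0(k)=\frac{k}{k+1}$ for $k\ge1$ and, for $k\ge s+2$,
\begin{equation}\label{eq:rec}
\delta_s(k)=c_s(k)-c_s(k-1),\qquad
c_{s+1}(k)=\varphi\bigl(c_s(k),c_s(k-1)\bigr)=\frac{c_s(k)}{1+\delta_s(k)}.
\end{equation}
All the $c_s(k)$ lie in $(0,1)$. For $s<k,l\le m$, the largest $\alpha$
with $x(k,l;\alpha)\in N^s(P)$ is $c_s(k)$. For $s=0$, this is the
constraint $m-k+(k+1)\alpha\le m$, and the inductive step is Lemma
\ref{lem:step} with the monotonicity of $\varphi$. By symmetry, both
$z(r)$ and $z_+(r)$ are attained at multiples of $e$. So they are equal if
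and only if $x(m,m;c_r(m))\in N_+^r(P)$.

By strict monotonicity, the value $c_{s+1}(k)$ arises in Lemma
\ref{lem:step} only from $a=c_s(k)$ and $b=c_s(k-1)$. Hence, for
$s+2\le k,l\le m$, the point $x(k,l;c_{s+1}(k))$ lies in $N_+^{s+1}(P)$ if
and only if
\[
x(k,l-1;c_s(k)),\ x(k-1,l;c_s(k-1))\in N_+^s(P)
\quad\mbox{and}\quad(k+l-1)\,\delta_s(k)\le1.
\]
Apply this repeatedly, starting from $k=l=m$ and $s=r-1$. For each $s$, we
meet exactly the pairs $k,l\le m$ with $k+l-1=d-r+s$, and these satisfy
$k,l\ge q+s\ge s+2$. Therefore $z(r)=z_+(r)$ if and only if
\[
(d-r+s)\,\delta_s(k)\le1\qquad
\mbox{for all }0\le s<r\mbox{ and }q+s\le k\le m.
\]
The condition for $s=0$ and $k=q$ is $d-r\le q(q+1)$. It implies all the
others, because $\delta_s(k)\le1/(q(q+1)+s)$ by Lemma \ref{lem:diff}. As
$d-r=m+q-1$, this condition is $q^2\ge m-1$.
\qed

\begin{center}
{\bf References}
\end{center}

\noindent
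Au, Y.~H. and L.~Tun\c{c}el (2016). A comprehensive analysis of polyhedral
lift-and-project methods. {\em SIAM J. Discrete Math.} {\bf 30} 411--451.

\noindent
Au, Y.~H. and L.~Tun\c{c}el (2018). Elementary polytopes with high
lift-and-project ranks for strong positive semidefinite operators.
{\em Discrete Optim.} {\bf 27} 103--129.

\noindent
Bienstock, D. and M.~Zuckerberg (2004). Subset algebra lift operators for
0-1 integer programming. {\em SIAM J. Optim.} {\bf 15} 63--95.

\noindent
Cheung, K.~K.~H. (2007). Computation of the Lasserre ranks of some
polytopes. {\em Math. Oper. Res.} {\bf 32} 88--94.

\noindent
Cook, W. and S.~Dash (2001). On the matrix-cut rank of polyhedra.
{\em Math. Oper. Res.} {\bf 26} 19--30.

\noindent
Faenza, Y., V.~Verdugo, J.~Verschae and M.~Villagra (2025). Linear
programming hierarchies collapse under symmetry. arXiv:2511.07766.

\noindent
Goemans, M.~X. and L.~Tun\c{c}el (2001). When does the positive
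semidefiniteness constraint help in lifting procedures? {\em Math. Oper.
Res.} {\bf 26} 796--815. Preprint: arXiv:math/0006036 (2000).

\noindent
Laurent, M. (2003). A comparison of the Sherali--Adams,
Lov\'asz--Schrijver, and Lasserre relaxations for 0-1 programming.
{\em Math. Oper. Res.} {\bf 28} 470--496.

\noindent
Lov\'asz, L. and A.~Schrijver (1991). Cones of matrices and set-functions
and 0-1 optimization. {\em SIAM J. Optim.} {\bf 1} 166--190.

\appendix
\section*{APPENDIX}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

It remains to bound the differences defined in (\ref{eq:rec}). Goemans and
Tun\c{c}el bound them through interlacing inequalities. We express each
one as a convex combination instead.

\begin{lemma} \label{lem:diff}
For integers $q\ge2$, $s\ge0$ and $k\ge q+s$, we have
\[
0<\delta_s(k)\le\frac{1}{q(q+1)+s}.
\]
\end{lemma}

\proof
We use induction on $s$, starting from $\delta_0(k)=\frac1{k(k+1)}$. For
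$k\ge q+s+1$, write $b=c_s(k-1)$, $\delta=\delta_s(k)$ and
$\varepsilon=\delta_s(k-1)$. Then
\[
\delta_{s+1}(k)=\frac{b+\delta}{1+\delta}-\frac{b}{1+\varepsilon}
=(1-b)\,\frac{\delta}{1+\delta}+b\,\frac{\varepsilon}{1+\varepsilon}.
\]
If $\delta$ and $\varepsilon$ lie in $(0,1/t]$, then the last two
fractions lie in $(0,1/(t+1)]$, and so does their convex combination.
\qed

\end{document}
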